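# The two-dimensional Hardy inequality for $p\ne q$: a short proof and a correction of the Stepanov–Ushakova theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Stepanov and Ushakova (arXiv:2009.06713) states that the two-weight $L^p\to L^q$ Hardy inequality on the quadrant is characterized by a functional $A$ when $p<q$, and by a functional $B$ when $q<p$. We prove the case $p<q$ by integrating one elementary numerical inequality, and the necessity of $B$ by testing on one pair of functions. Both proofs improve the stated constants. The remaining assertion, the sufficiency of $B$, is false for every $1<q<p<\infty$. We give a counterexample and prove a correct criterion for that range.

## 1. Known and new results

Let $1<p,q<\infty$, let $v,w$ be weights on $\mathbb R_+^2=(0,\infty)^2$, and put $Ih(x,y)=\int_0^x\int_0^y h$. Write $\|h\|_{p,v}=(\int |h|^pv)^{1/p}$. Let $C\in[0,\infty]$ be the best constant in
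$$\|Ih\|_{q,w}\le C\,\|h\|_{p,v}\qquad(h\ge0).\tag{1}$$
Constants implied by $\lesssim$ and $\approx$ depend only on $p$ and $q$. Put
$$\sigma=v^{1-p'},\qquad U=I\sigma,\qquad W(x,y)=\int_x^\infty\!\!\int_y^\infty w,\qquad A=\sup U^{1/p'}W^{1/q}.$$
As in [SU], we assume that $U$ and $W$ are finite on $\mathbb R_+^2$. We use the partial derivatives
$$U_2(x,t)=\partial_tU=\int_0^x\sigma(s,t)\,ds,\qquad W_1(x,t)=-\partial_xW=\int_t^\infty w(x,y)\,dy .$$
For $q<p$ let $1/r=1/q-1/p$, $a=r/p'$ and $b=r/q$. Then $a-1=r/q'$ and $b-1=r/p$. The functional $B$ of [SU] is given by
$$B^r=\int_{\mathbb R_+^2} \partial_t(U^a)\,\partial_x(-W^b)\,dx\,dt=abJ,\qquad J:=\int_{\mathbb R_+^2} U^{a-1}W^{b-1}U_2W_1 .$$

### Previous work

Sawyer [S] characterized (1) for $p\le q$ by three conditions, one of which is $A<\infty$. For a weight of product type, criteria with one condition were found by Wedestig [We] and by Persson and Ushakova [PU]. For general weights, the main theorem of Stepanov and Ushakova [SU, Theorem 2.1] makes three assertions, with explicit constants $\mathbb C$ and $\mathbf C$ depending on $p,q$.

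1. If $p<q$, then $A\le C\le\mathbb C A$.
2. If $q<p$, then $2^{-1/p'}a^{-1/p'}b^{-1/q}B\le C$.
3. If $q<p$, then $C\le\mathbf C B$. In particular, $B<\infty$ implies $C<\infty$.

The simplest earlier proofs of assertions 1 and 2 that I know are those of [SU]. The first combines two integration-by-parts lemmas with Sawyer's argument, which uses level sets of $Ih$, staircases of rectangles and a selection of maximal rectangles. The second is a computation of several pages.

### What is new

**Theorem 1.**

(i) *If $p<q$, then $\displaystyle A\le C\le\Big(3+\frac{2pq}{q-p}\Big)A$.*

(ii) *If $q<p$, then $a^{-1/p'}b^{-1/q}B\le C$.*

This gives assertions 1 and 2 with better constants. Indeed, our constant in (i) is at most $5pq/(q-p)$, while the formula for $\mathbb C$ in [SU] gives
$$\mathbb C\ge 18^q\,\frac{p^2(q-1)}{(q-p)(1-2^{1-p})}\ge\frac{18\,pq}{q-p}.$$
Here we used $1-2^{1-p}\le p-1$ and $p(q-1)\ge q(p-1)$.

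The proof of Theorem 1 (§§2–4) uses only duality, Tonelli's theorem and substitution in one variable. It needs no covering argument, interpolation, one-dimensional Hardy inequality or result from [S] or [SU].

The theorem of [SU] cannot be proved in full, because **assertion 3 is false**.

**Theorem 2.** *For every $1<q<p<\infty$ and $v(x,y)=(1+xy)^{2(p-1)}$, there is a weight $w$ such that $U,W$ are finite and $B<\infty$, but $C=\infty$.*

To state a correct replacement, define
$$P(s,t)=\int_s^\infty (U^{q-1}W_1)(x,t)\,dx,\qquad Q(x,y)=\int_0^y (W^{p'-1}U_2)(x,t)\,dt,$$
$$D=\Big(\int P^{\,b}\sigma\Big)^{1/r},\qquad D^*=\Big(\int Q^{\,a}w\Big)^{1/r}.$$

**Theorem 3.** *If $1<q<p<\infty$, then $C\approx D+D^*$.*

Theorems 1(i) and 3 together characterize (1) for all $p\ne q$.

All references to [SU] are to its arXiv text. The authors later returned to the subject, for example in [SU2]. I have not consulted those later papers in full, and they may amend assertion 3. I know of no earlier version of Theorem 2 or Theorem 3.

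## 2. The mixed corner

On the set $\{0<s<x,\ 0<t<y\}$ consider the measure
$$d\pi=\sigma(s,t)\,w(x,y)\,ds\,dt\,dx\,dy.$$
By the substitution $h=f\sigma$ and duality, $C$ is the best constant in
$$\int f(s,t)\,g(x,y)\,d\pi\le C\,\|f\|_{p,\sigma}\|g\|_{q',w}\qquad(f,g\ge0).\tag{2}$$

The idea is to evaluate $U$ and $W$ at the *mixed corner* $(x,t)$ of the rectangle spanned by $(s,t)$ and $(x,y)$. For continuous $\varphi\ge0$ on $[0,\infty)$,
$$\int_0^y\!\!\int_0^x\varphi\big(U(x,t)\big)\,\sigma(s,t)\,ds\,dt=\int_0^{U(x,y)}\varphi,\tag{3}$$
$$\int_s^\infty\!\!\int_t^\infty\varphi\big(W(x,t)\big)\,w(x,y)\,dy\,dx=\int_0^{W(s,t)}\varphi.\tag{4}$$
Indeed, the inner integrations produce the factors $\partial_tU(x,t)$ and $-\partial_xW(x,t)$. What remains is a substitution in one variable.

## 3. Proof of Theorem 1(i)

Take for $f$ and $g$ in (2) the indicators of the lower and upper quadrants at a point. This gives $UW\le C\,U^{1/p}W^{1/q'}$ at that point, so $A\le C$.

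For the upper bound put
$$\kappa=\frac1p+\frac1{q'},\qquad \varphi(\tau)=\min(1,\tau^{-\kappa}).$$
Since $p<q$, we have $\kappa>1$ and $\int_0^\infty\varphi=1+\frac{pq}{q-p}$.

**Lemma 1.** *Let $f,g>0$ and $U,W\ge0$ be numbers with $U^{1/p'}W^{1/q}\le1$. Put $\alpha=f^{-(p-1)q}$ and $\beta=g^{-(q'-1)p'}$. Then*
$$fg\le f^pg^{q'}+f^p\,\alpha\varphi(\alpha W)+g^{q'}\beta\varphi(\beta U).$$

*Proof.* Let $\rho=f^{p-1}g^{q'-1}$. Then $\alpha^{1/q}\beta^{1/p'}=1/\rho$ and
$$fg=f^pg^{q'}\rho^{-1}=f^p\alpha\,\rho^{q-1}=g^{q'}\beta\,\rho^{p'-1}.$$
Suppose that $fg$ exceeds each of the three terms in the lemma. The first comparison gives $\rho<1$. The other two then give
$$\rho^{q-1}>(\alpha W)^{-\kappa},\qquad \rho^{p'-1}>(\beta U)^{-\kappa}.$$
Raise these to the powers $1/q$ and $1/p'$ and multiply. The result is $\rho^\kappa>\rho^\kappa(U^{1/p'}W^{1/q})^{-\kappa}\ge\rho^\kappa$, a contradiction. ∎

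By homogeneity in $w$, it suffices to show that $A\le1$ implies $C\le 3+\frac{2pq}{q-p}$. Let $\|f\|_{p,\sigma}=\|g\|_{q',w}=1$. Wherever $f(s,t)g(x,y)>0$, apply Lemma 1 to the numbers
$$f(s,t),\quad g(x,y),\quad U(x,t),\quad W(x,t),$$
and integrate against $\pi$.

- The first term contributes at most $\int f^p\sigma\cdot\int g^{q'}w=1$.
- In the second term, $\alpha$ depends only on $(s,t)$. Integrating first in $(x,y)$ and using (4) bounds its contribution by $\int f^p\sigma\cdot\int_0^\infty\varphi$.
- In the third term, $\beta$ depends only on $(x,y)$. By (3), its contribution is at most $\int g^{q'}w\cdot\int_0^\infty\varphi$.

Hence $C\le1+2\int_0^\infty\varphi=3+\frac{2pq}{q-p}$. ∎

## 4. Proof of Theorem 1(ii)

Replace $\sigma$ and $w$ by $\min(\sigma,n)\mathbf 1_{(0,n)^2}$ and $\min(w,n)\mathbf 1_{(0,n)^2}$. This does not increase $C$. The resulting integrals $J_n$ are finite, and they increase to $J$ by monotone convergence. So we may assume $0<J<\infty$.

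We pair the test function $f$ of [SU] with its mirror image $g$:
$$f(s,t)^p=\int_s^\infty (U^{a-1}W^{b-1}W_1)(x,t)\,dx,\qquad g(x,y)^{q'}=\int_0^y (U^{a-1}W^{b-1}U_2)(x,t)\,dt .$$
By Tonelli's theorem, $\int f^p\sigma=\int g^{q'}w=J$.

Let $s<x$ and $t<y$. Restrict the first integral to $(x,\infty)$ and the second to $(0,t)$. Since $U$ increases and $W$ decreases in each variable,
$$f(s,t)^p\ge\tfrac1b\,(U^{a-1}W^{b})(x,t),\qquad g(x,y)^{q'}\ge\tfrac1a\,(U^{a}W^{b-1})(x,t).$$
We have $\frac{a-1}p+\frac a{q'}=a-1$ and $\frac bp+\frac{b-1}{q'}=b-1$. Therefore
$$f(s,t)\,g(x,y)\ge a^{-1/q'}b^{-1/p}\,(U^{a-1}W^{b-1})(x,t).$$
Integrating against $\pi$ and using (2), we get
$$a^{-1/q'}b^{-1/p}J\le C\,J^{1/p+1/q'}=C\,J^{1-1/r}.$$
Thus $B=(abJ)^{1/r}\le a^{1/p'}b^{1/q}\,C$. ∎

## 5. Proof of Theorem 2

We concentrate $\sigma$ near an antidiagonal. For $p=q$ this geometry is a known source of logarithmic losses; see, for example, [Wa, §2.2].

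Use the coordinates $(\log x,\log y)\in\mathbb R^2$, again called $(x,y)$, and transform $\sigma$ and $w$ as densities. This changes neither $J$ nor the best constant in (2). Lower limits of integration become $-\infty$.

**The weights.** Let $\Phi(\tau)=\log(1+e^\tau)$. The weight $\sigma=(1+xy)^{-2}$ of Theorem 2 becomes
$$\sigma=\Phi''(x+y),\qquad\text{so that}\qquad U=\Phi(x+y),\quad U_2=\Phi'(x+y).$$
For $x>0$ put
$$\ell(x)=\log(x+e),\qquad m(x)=(x+e)^{-1}\ell(x)^{-1-q/p},\qquad \omega=(m/\ell)^{1/b}.$$
The functions $m$ and $\omega$ decrease, and $\int_0^\infty m<\infty$. Define
$$w(x,y)=\omega(x)\,(x+y)^{-1-q}\quad\text{on }\ \Omega=\{y<0,\ x+y>1\},$$
and $w=0$ elsewhere.

**$B$ is finite.** Let $\psi(\tau)=\max(\tau,1)^{-q}$ and $\Psi(\tau)=\int_\tau^\infty\psi$. The function $W_1(x,y)$ vanishes unless $x>1$ and $y<0$. For $x\ge1$, integrating first in $y$ and then in $x$ gives
$$W_1(x,y)\le\omega(x)\,\psi(x+y),\qquad W(x,y)\le\omega(x)\,\Psi(x+y).$$
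For $x<1$ we have $W(x,y)=W(1,y)$, so $W$ is finite everywhere. With $\tau=x+y$,
$$J\le\int_1^\infty\omega(x)^b\int_{-\infty}^x\big(\Phi^{a-1}\Phi'\,\Psi^{b-1}\psi\big)(\tau)\,d\tau\,dx .$$

For $\tau\le1$ we have $\Phi,\Phi'\le e^\tau$ and $\Psi\lesssim1+|\tau|$. So this part of the inner integral is a finite constant.

For $\tau\ge1$ we have $\Phi\le2\tau$, $\Phi'\le1$ and $\Psi=\tau^{1-q}/(q-1)$. Since $a-1=(q-1)b$, the inner integrand is
$$\lesssim\tau^{\,a-1-(q-1)(b-1)-q}=\tau^{-1}.$$
Hence $J\lesssim\int_1^\infty\omega^b\ell=\int_1^\infty m<\infty$.

**$C$ is infinite.** Let $f(s,t)=m(s)^{1/p}$ for $s>0$, and $f=0$ otherwise. Since $\int_{\mathbb R}\Phi''=1$, we have $\int f^p\sigma=\int_0^\infty m<\infty$.

On $\Omega$ we have $0<-y<x$. Also $\Phi'\ge\frac12$ on $[0,\infty)$. So on $\Omega$,
$$I(f\sigma)(x,y)\ge\int_{-y}^x m(s)^{1/p}\,\Phi'(s+y)\,ds\ge\tfrac12\,m(x)^{1/p}(x+y).$$
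Using $q/p+1/b=1$, we obtain
$$\int \big(I(f\sigma)\big)^q\,w\ge2^{-q}\int_1^\infty m^{q/p}\,\omega\int_1^x\frac{d\tau}\tau\,dx=2^{-q}\int_1^\infty\frac{\log x}{(x+e)\log^2(x+e)}\,dx=\infty .$$
This proves Theorem 2. ∎

**Where the argument of [SU] fails.** For $q<p$, the proof of [SU, Lemma 2.1] treats the mixed derivative of $W^b$, formed with a restriction of $w$, as if it vanished off the support of that restriction. But
$$\partial_x\partial_yW^b=bW^{b-1}w+b(b-1)W^{b-2}\,\partial_xW\,\partial_yW,$$
and the second term need not vanish there.

## 6. Proof of Theorem 3

Criteria with two potentials are known for positive dyadic operators [T]. The device of testing on a root of a maximal function comes from the theory of trace inequalities; see [COV]. Here we need a maximal operator adapted to the mixed corner. It is a planar relative of F. Riesz's one-sided maximal function. For $h\ge0$ let
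$$Mh(s,t)=\sup_{x>s,\ y\ge t}\ \frac1{U(x,y)}\int_{(s,x)\times(0,y)}h\sigma\qquad(0/0:=0).$$
Let $M'$ be the same operator with the two coordinates interchanged.

**Lemma 2.** *For $1<\gamma<\infty$, the operators $M$ and $M'$ are bounded on $L^\gamma(\sigma)$, with bounds depending only on $\gamma$.*

*Proof.* By symmetry it suffices to treat $M$. It is sublinear and has norm at most $1$ on $L^\infty(\sigma)$. By the Marcinkiewicz interpolation theorem, it is enough to prove the weak-type bound
$$\sigma\{Mh>\lambda\}\le\lambda^{-1}\int h\sigma,$$
where $\sigma(E)=\int_E\sigma$.

Call a triple $(s,x,y)$ with $s<x$ *good* if $\int_{(s,x)\times(0,y)}h\sigma>\lambda U(x,y)$. A good triple stays good when $s$ and $y$ increase slightly. So $\{Mh>\lambda\}$ is the union of the open rectangles $(0,s)\times(0,y)$ over all good triples.

Cover a compact subset $K$ of this set by finitely many such rectangles. List their triples $(s_i,x_i,y_i)$ in order of nonincreasing $y_i$. Keep the $i$-th triple if and only if $s_i\ge x_j$ for every previously kept $j$.

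The kept intervals $(s_j,x_j)$ are disjoint. Every rectangle $(0,s_i)\times(0,y_i)$ lies in $(0,x_j)\times(0,y_j)$ for some kept $j$. Hence
$$\sigma(K)\le\sum_{j\text{ kept}}U(x_j,y_j)\le\lambda^{-1}\sum_{j\text{ kept}}\int_{(s_j,x_j)\times(0,y_j)}h\sigma\le\lambda^{-1}\int h\sigma .$$
Taking the supremum over $K$ proves the lemma. ∎

### The bound $C\lesssim D+D^*$

By monotone convergence, it suffices to consider bounded $f\ge0$ with compact support in $\mathbb R_+^2$ and $\|f\|_{p,\sigma}=1$. Put $F=I(f\sigma)$ and $X=\|F\|_{q,w}$. Then $X<\infty$, because $F$ is bounded and vanishes outside an upper quadrant of finite $w$-measure.

Formula (3), with $f\sigma$ in place of $\sigma$, gives
$$X^q=q\int f(s,t)\,F(x,t)^{q-1}\,d\pi .$$
By the definition of $M$, we have $F(x,t)\le F(s,t)+U(x,t)\,Mf(s,t)$ for $s<x$. Insert this and integrate in $(x,y)$:
$$X^q\lesssim\int fF^{q-1}W\sigma+\int f\,(Mf)^{q-1}P\,\sigma .$$

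The second integral is $\lesssim\|P\|_{b,\sigma}=D^q$. This follows from Lemma 2 and Hölder's inequality with exponents $p$, $p/(q-1)$ and $b$.

The first integral is at most $\|F^{q-1}W\|_{p',\sigma}$. Use (4), then $F(s,t)\le F(x,y)$, then Hölder's inequality with exponents $q'/p'$ and $a$:
$$\begin{aligned}\int F^{(q-1)p'}W^{p'}\sigma&\le p'\int F(x,y)^{(q-1)p'}\,W(x,t)^{p'-1}\,d\pi\\&=p'\int F^{(q-1)p'}Q\,w\ \le\ p'\,\big(X^{q-1}D^*\big)^{p'}.\end{aligned}$$
Thus $X^q\lesssim D^*X^{q-1}+D^q$. Since $X$ is finite, $X\lesssim D+D^*$.

### The bound $D+D^*\lesssim C$

Let $0\le h\in L^{p/q}(\sigma)$, and put $f=(M'h)^{1/q}$ and $F=I(f\sigma)$.

Fix $(x,y)$ with $U(x,y)>0$. Choose $y=y_0>y_1>\cdots$ such that $U(x,y_k)=u_k:=2^{-k}U(x,y)$. The strips $H_k=(0,x)\times(y_{k+1},y_k)$ have $\sigma(H_k)=u_k/2$. So they cover $(0,x)\times(0,y)$ up to a $\sigma$-null set.

On $H_{k+1}$ we have $f^q\ge u_k^{-1}\int_{H_k}h\sigma$, and $\sigma(H_{k+1})=u_k/4$. Hence
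$$\int_0^y\!\!\int_0^x U(x,t)^{q-1}(h\sigma)(s,t)\,ds\,dt\le\sum_k u_k^{q-1}\int_{H_k}h\sigma\le\sum_k\Big(4\int_{H_{k+1}}f\sigma\Big)^q\le4^qF(x,y)^q .$$
If $U(x,y)=0$, the left side vanishes. Integrate against $w$ and apply Lemma 2:
$$\int hP\sigma\le4^qC^q\|f\|_{p,\sigma}^q=4^qC^q\|M'h\|_{p/q,\sigma}\lesssim C^q\|h\|_{p/q,\sigma}.$$
Since $(p/q)'=b$, duality gives $D^q=\|P\|_{b,\sigma}\lesssim C^q$.

Finally, the reflection $(x,y)\mapsto(1/y,1/x)$ reverses the coordinatewise order and takes mixed corners to mixed corners. It turns (2) into an inequality of the same form with the same constant. The measures $\sigma$ and $w$ exchange roles, $(p,q)$ becomes $(q',p')$, and the functional $D$ of the new inequality is $D^*$. Hence $D^*\lesssim C$. ∎

**Remark.** Neither functional can be omitted. In the example of §5, on $\Omega$,
$$Q\le\omega(x)^{p'-1}\int_{-\infty}^{x+y}\Psi^{p'-1}\Phi'\lesssim\omega(x)^{p'-1}(x+y)^{(p-q)/(p-1)}.$$
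So $Q^a\lesssim\omega^{b-1}(x+y)^q$, and $\int Q^aw\lesssim\int_1^\infty\omega^b\ell<\infty$. Thus $D^*<\infty$ while $C=\infty$. Reflecting the example built for the exponents $(q',p')$ gives one with $D<\infty$ and $C=\infty$.
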